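\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\piu}{\pi_{\mathrm{u}}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{On the growth of sublinear codegree Tur\'an numbers of $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

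\begin{abstract}
The codegree Tur\'an number $\ex_{\co}(n,F)$ of a $3$-graph $F$ is the largest minimum codegree of an $F$-free $3$-graph on $n$ vertices. Ding, Lamaison, Liu, Wang and Yang proved that $\ex_{\co}(n,F)=o(n)$ if $F$ is layered and has zero uniform Tur\'an density, and the converse was established recently.

We show that every such $F$ with $d+1$ layers satisfies $\ex_{\co}(n,F)\le n/(\log_{(d)}n)^{c}$ for some $c=c(F)>0$, where $\log_{(d)}$ is the $d$-fold iterated logarithm. For every $d\ge1$ this is optimal: all $d$ logarithms are needed, and $c$ must depend on $F$. More generally, for each individual $F$ with $\ex_{\co}(n,F)=o(n)$ we determine the number of logarithms up to one. We also prove that uniform Tur\'an density above $4/27$ forces codegree Tur\'an density at least $1/864$, and here $4/27$ is best possible.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ of an $r$-uniform hypergraph (or \emph{$r$-graph}) $F$ is the largest number of edges in an $F$-free $r$-graph with $n$ vertices. A theorem of Erd\H{o}s~\cite{Erdos} says two things about the degenerate case. First, $\ex(n,F)=o(n^r)$ exactly when $F$ is $r$-partite. Second, in that case there is a power saving: $\ex(n,F)=O(n^{r-c})$ for some $c>0$.

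We study the codegree version of the problem, due to Mubayi and Zhao~\cite{MZ}. For a $3$-graph $H$, let $\delta_{\co}(H)$ be the least number of edges through a pair of vertices. Let $\ex_{\co}(n,F)$ be the maximum of $\delta_{\co}(H)$ over $F$-free $3$-graphs $H$ on $n$ vertices, and let $\pi_{\co}(F)=\lim_{n\to\infty} \ex_{\co}(n,F)/n$ be the \emph{codegree Tur\'an density}. This density can vanish for $3$-graphs that are not tripartite, as Piga, Sales and Sch\"ulke~\cite{PSS} showed for tight cycles of length at least five with an edge removed.

The first half of Erd\H{o}s's theorem now has a codegree analogue, which involves two notions. The \emph{uniform Tur\'an density} $\piu(F)$ is the supremum of those $p$ for which, for each $\eta>0$, there are arbitrarily large $F$-free $3$-graphs $H$ in which every vertex set $U$ spans at least $p\binom{|U|}{3}-\eta|V(H)|^3$ edges. Reiher, R\"odl and Schacht~\cite{RRS} proved that $\piu(F)=0$ if and only if $F$ has a \emph{vanishing order}, that is, a linear order of $V(F)$ in which each pair occupies the same two positions in all edges containing it. Following Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY}, call $F$ \emph{layered} if its vertices can be labelled by integers so that
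\begin{enumerate}[label=\rm(\textbf{A\arabic*}),itemsep=0pt]
\item the largest label of each edge occurs in it only once;
\item edges with the same largest label have the same multiset of labels;
\item\label{A3} edges whose label multisets share two elements have the same multiset of labels.
\end{enumerate}
The vertices with a given label form a \emph{layer}.

\begin{theorem}[\cite{DLLWY,KPSS,YFC}]\label{known}
A $3$-graph $F$ has $\pi_{\co}(F)=0$ if and only if it is layered and $\piu(F)=0$.
\end{theorem}

Sufficiency is the main theorem of~\cite{DLLWY}, where the full statement was conjectured. The necessity of $\piu(F)=0$ is due to Ding, Liu, Wang and Yang (see~\cite{DLLWY}). The necessity of layers was proved independently by Yang, Fang and Chen~\cite{YFC} and by King, Piga, Sales and Sch\"ulke~\cite{KPSS}. Ding, Han, Jiang, Lamaison and Liu~\cite{DHJLL} extended the sufficiency to $r$-graphs, and Lin and Zhou~\cite{LZ} characterized zero $\ell$-degree Tur\'an density for all $r>\ell$.

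These results concern densities. The embedding in~\cite{DLLWY} uses Ramsey's theorem in a uniformity that grows with the size of a layer, and the one in~\cite{LZ} uses the density Hales--Jewett theorem. To our knowledge, no counterpart to the second half of Erd\H{o}s's theorem was known.

\begin{problem}\label{prob}
If $\pi_{\co}(F)=0$, how fast does $\ex_{\co}(n,F)/n$ tend to zero? Is there always a power saving?
\end{problem}

\subsection{The optimal bound for layered $3$-graphs}

Logarithms have base $2$, and we put $\log_{(0)}n=n$ and $\log_{(d+1)}n=\log\log_{(d)}n$. In a layered $3$-graph, a layer $A$ is \emph{linked to} a layer $B$ if some edge has two vertices in $A$ and one in $B$. The \emph{depth} of the labelling is the largest $d$ for which there are layers $A_0,\dots,A_d$, each linked to the next. In particular, a labelling with $d+1$ layers has depth at most $d$.

\begin{theorem}\label{upper}
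Let $F$ be a layered $3$-graph of depth $d\ge 0$ with $\piu(F)=0$. Then there is $c>0$ such that, for all large $n$,
\[\ex_{\co}(n,F)\le \frac{n}{(\log_{(d)}n)^{c}}.\]
\end{theorem}

The number of logarithms does not depend on the sizes of the layers. The next theorem shows that it cannot be lowered, and that $c$ cannot be chosen as a function of $d$ alone.

\begin{theorem}\label{sharp}
For all $d\ge1$ and $c>0$ there is a layered $3$-graph $F$ with $d+1$ layers and $\piu(F)=0$ such that, for all large $n$,
\[\ex_{\co}(n,F)\ge \frac{n}{(\log_{(d)}n)^{c}}.\]
\end{theorem}

So the power saving fails already for two layers, and no fixed iterated logarithm is saved for all $F$ with $\pi_{\co}(F)=0$.

\subsection{Bounds for every $3$-graph}

For an individual $F$, the depth need not give the right answer. We therefore refine the layers by a hierarchy of partitions.

\begin{defn}\label{grading}
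Let $h\ge0$. An \emph{$h$-grading} of a $3$-graph $F$ consists of the following.
\begin{itemize}[itemsep=0pt]
\item A linear order on $V(F)$.
\item Partitions $\cP_{-1},\cP_0,\dots,\cP_h$ of $V(F)$ into intervals, each refining the previous one, with $\cP_h$ consisting of singletons. Members of $\cP_\ell$ are called \emph{$\ell$-parts}, and $(-1)$-parts are called \emph{layers}.
\item A colour $\phi(uw)\in\{0,\dots,h\}$ for all $u<w$ in different layers.
\end{itemize}
We require two conditions.
\begin{enumerate}[label=\rm(\textbf{B\arabic*})]
\item\label{B1} For $1\le \ell\le h$, the set of pairs $(u,w)$ with $u<w$ and $\phi(uw)=\ell$ is a union of sets $X\times Y$, where $X$ is an $\ell$-part and $Y$ is an $(\ell-1)$-part.
\item\label{B2} If a layer $L$ contains the last vertex of some edge, then one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item There are a layer $A<L$ and $\ell\ge1$ such that, for each edge $u<v<w$ with $w\in L$, the vertices $u,v$ lie in a common $(\ell-1)$-part inside $A$, $\phi(uw)=0$ and $\phi(vw)=\ell$.
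\item There are layers $A<B<L$ and $\ell\ge0$ such that each edge $u<v<w$ with $w\in L$ has $u\in A$, $v\in B$, $\phi(uv)=\phi(uw)=\ell$ and $\phi(vw)=0$.
\end{enumerate}
\end{enumerate}
The \emph{height} of $F$ is the least $h$ for which $F$ has an $h$-grading.
\end{defn}

The layered colourings of Lin and Zhou~\cite{LZ} also combine an order, layers and pair colours. What is added here is the hierarchy, and the shift from $\ell$ to $\ell-1$ in \ref{B1}.

\begin{theorem}\label{main}
Every $3$-graph $F$ with $\pi_{\co}(F)=0$ has a finite height $h$, and there are $c,C>0$ such that, for all large $n$,
\[
\frac{n}{(\log_{(h-1)}n)^{C}}\ \le\ \ex_{\co}(n,F)\ \le\ \frac{n}{(\log_{(h)}n)^{c}},
\]
where the lower bound is asserted for $h\ge2$.
\end{theorem}

The examples in Theorem~\ref{sharp} show that every height $h\ge1$ occurs, and that the upper bound is optimal for each of them. We do not close the gap of one logarithm for every $F$. In Section~\ref{sec:remarks} we show that closing it for one particular $3$-graph on six vertices is equivalent to deciding whether the Erd\H{o}s--Gy\'arf\'as function $f(n,4,3)$ is polylogarithmic.

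\subsection{Comparison with the uniform Tur\'an density}

Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV} asked whether $\piu(F)\le\pi_{\co}(F)$ for all $F$. This was refuted in~\cite{DLLWY} by $3$-graphs with $\piu(F)\ge4/27$ and $\pi_{\co}(F)$ arbitrarily small. We show that their constant cannot be increased.

\begin{theorem}\label{427}
If $\piu(F)>4/27$, then $\pi_{\co}(F)\ge1/864$.
\end{theorem}

\noindent{\bf Our approach.} For the upper bounds, we sample a tree of vertices from nested random subsets of the host, in the spirit of the Erd\H{o}s--Rado proof of Ramsey's theorem~\cite{ER}. The subsets are chosen to remove correlations between links, and each level of the tree costs one exponential. We first embed a collapsed version of $F$ greedily. We then unfold it to $F$ in a bounded number of Cauchy--Schwarz steps, each with polynomial loss.

For the lower bounds, we use binary codes to build hosts in which confining one layer to one of $K$ cells confines the layer below it to one of $2^{\Omega(K)}$ cells. Codes were used in a related way for set-colouring Ramsey numbers in~\cite{CFHMSV}. To handle an arbitrary $F$, we combine this with the labelled trees of Yang, Fang and Chen~\cite{YFC}.

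\medskip
\noindent{\bf Notations.} We write $[m]=\{1,\dots,m\}$. If $uvw$ is an edge, then $w$ is a \emph{coneighbour} of $uv$, and $uv$ belongs to the \emph{link} of $w$. Implicit constants may depend on $F$ and $h$, but not on $n$.

\section{The constant $4/27$ is optimal}

A \emph{palette} is a set $P\subseteq\Gamma^3$, where $\Gamma$ is a finite set of colours, and its \emph{density} is $|P|/|\Gamma|^3$. A $3$-graph is \emph{$P$-colourable} if its vertices can be ordered and its pairs coloured so that, for each edge $u<v<w$, the colours of $(uv,uw,vw)$ form a triple in $P$. Lamaison~\cite{Lam} proved that $\piu(F)$ is the supremum of the densities of palettes $P$ for which $F$ is not $P$-colourable.

\begin{proof}[Proof of Theorem~\ref{427}]
Take a palette $P$ of density greater than $4/27$ for which $F$ is not $P$-colourable. If no colour used in the third position were also used in the first or second, the density would be at most $\max_{0\le x\le 1} x(1-x)^2=4/27$. So there are $p,p'\in P$ with $p_3\in\{p'_1,p'_2\}$. Symmetrically, there are $q,q'\in P$ with $q_1\in\{q'_2,q'_3\}$. Let $P'=\{p,p',q,q'\}$.

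For $1\le i<j\le6$, let $S_{ij}$ consist of the first entries of the triples in $P'$ if $j<6$, their second entries if $j\ge i+2$, and their third entries if $i>1$. Then $1\le|S_{ij}|\le12$, and $P'\subseteq S_{ij}\times S_{il}\times S_{jl}$ whenever $i<j<l$.

Split $[n]$ into almost equal intervals $V_1<\dots<V_6$. Colour the pairs between $V_i$ and $V_j$ independently and uniformly from $S_{ij}$. Give the pairs inside $V_i$ colour $p_1$ if $i\le3$, and colour $q_3$ if $i\ge4$. Let $H$ consist of the triples whose colour pattern lies in $P'$. Then $H$ is $P$-colourable, and hence $F$-free.

Fix a pair $uv$ and condition on its colour. We claim that in some interval each vertex is a coneighbour of $uv$ with probability at least $1/144$, independently of the others. For a pair between $V_i$ and $V_j$, use $V_{j+1}$, $V_{i+1}$ or $V_{i-1}$, according as its colour entered $S_{ij}$ as a first, second or third entry. For a pair inside $V_i$ with $i\le3$, use $V_{i+2}$, noting that $p_2,p_3\in S_{i,i+2}$. For $i\ge4$ use $V_{i-2}$, noting that $q_1,q_2\in S_{i-2,i}$. By Chernoff's inequality, $\delta_{\co}(H)\ge(1/864-o(1))n$ with high probability.
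\end{proof}

\section{Graded $3$-graphs}

The upper bounds in Theorems~\ref{upper} and~\ref{main} both follow from the next statement.

\begin{theorem}\label{embed}
If $F$ has an $h$-grading, then $\ex_{\co}(n,F)\le n/(\log_{(h)}n)^c$ for some $c>0$ and all large $n$.
\end{theorem}

Section~\ref{sec:layers} relates layers to gradings. Section~\ref{sec:trees} constructs the random structure into which we embed, Section~\ref{sec:unfold} describes the unfolding, and Section~\ref{sec:together} completes the proof.

\subsection{From layers to gradings}\label{sec:layers}

\begin{lemma}\label{depth}
A layered $3$-graph $F$ of depth $d$ with $\piu(F)=0$ has a $d$-grading.
\end{lemma}

\begin{proof}
Keep the given layers. Order them by their labels, and order each layer by a fixed vanishing order of $F$. For a layer $A$, let $d(A)\le d$ be the largest $j$ for which there are layers $A=A_0,\dots,A_j$, each linked to the next. In $\cP_\ell$, let $A$ be a single part if $\ell<d(A)$, and split it into singletons otherwise.

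For every edge $u<v<w$ with $u,v$ in the same layer $A$, put $\phi(vw)=d(A)$. Give colour $0$ to all other pairs in different layers. The layer $L$ of such a vertex $w$ has $d(L)\le d(A)-1$, so \ref{B1} holds.

If $u<v<u'$ lie in one layer, then $uvw$ and $vu'w$ cannot both be edges, since $vw$ would occupy different positions in them under the vanishing order. So edges meeting two layers satisfy \ref{B2}(i). By \ref{A3}, an edge meeting three layers does not meet two linked layers, so it satisfies \ref{B2}(ii) with $\ell=0$.
\end{proof}

\subsection{Sampling trees}\label{sec:trees}

We use a form of the pinning lemma of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}, and include its proof. Let $(\tau_\omega)_{\omega\in\Omega}$ be a finite family of functions on a finite set $U$. For nonempty $W\subseteq U$, let
\[
\dep_W(\omega,\omega')=\max_{g,g'}\big|\mathrm{Cov}\big(g(\tau_\omega(x)),\,g'(\tau_{\omega'}(x))\big)\big|,
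\]
where $x$ is uniform in $W$ and $g,g'$ range over $\{0,1\}$-valued functions. A \emph{random part} of a partition is always chosen with probability proportional to its size.

\begin{lemma}\label{pin}
Suppose that each $\tau_\omega$ takes at most $2^\lambda$ values, and let $q$ be a positive integer. Then $U$ has a partition into at most $2^{\lambda q}$ parts such that $\E\,\dep_W(\omega,\omega')\le\sqrt{\lambda/q}$, where $W$ is a random part, $\omega,\omega'$ are uniform in $\Omega$, and all three are independent.
\end{lemma}

\begin{proof}
Choose $x\in U$ and $\omega_1,\dots,\omega_{q+1}\in\Omega$ uniformly and independently, and put $\tau_i=\tau_{\omega_i}(x)$. Let $e_j\in[0,\lambda]$ be the entropy of $\tau_{j+1}$ given $\tau_1,\dots,\tau_j$ and all the $\omega_i$. Some $0\le j<q$ has $e_j-e_{j+1}\le\lambda/q$. By symmetry, this difference is the mutual information of $\tau_{j+1}$ and $\tau_{j+2}$ given $\tau_1,\dots,\tau_j$ and all the $\omega_i$.

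Fix values of $\omega_1,\dots,\omega_j$ for which this mutual information is at most $\lambda/q$, and partition $U$ by the values of $\tau_{\omega_1},\dots,\tau_{\omega_j}$. By Pinsker's inequality, $\dep_W(\omega,\omega')^2$ is at most the mutual information of $\tau_\omega$ and $\tau_{\omega'}$ on $W$. The lemma follows from Jensen's inequality.
\end{proof}

For the rest of this section, fix a $3$-graph $F$ on $k\ge3$ vertices and an $h$-grading of it. Let $H$ be a $3$-graph on a set $V$ of $n$ vertices with $\delta_{\co}(H)\ge\varepsilon n$, where $n$ is large. Put
\[a=4k+8h+9,\qquad m=\lfloor(\log_{(h)}n)^{1/a}\rfloor,\qquad z=m^{2h+1},\qquad M_0=m,\]
and for $\ell\in[h]$ put
\[q_\ell=z^2m^2M_{\ell-1}^{4k},\qquad M_\ell=M_{\ell-1}2^{mz^2q_\ell}.\]
Then $\log(M_\ell^a)\le aM_{\ell-1}^{a-1}\le M_{\ell-1}^a$, and so
\begin{equation}\label{size}
M_h^a\le n.
\end{equation}

Call a triple of vertices \emph{admissible} if it is an edge of $H$ or has a repeated vertex. Any two vertices, equal or not, extend to at least $\varepsilon n$ admissible triples. Let $Z$ be a list of at most $m^{2h}$ vertices and let $\omega\in V^k$. The \emph{type} $\tau_{Z,\omega}(x)$ of a vertex $x$ is the set of pairs of positions in the list $(Z,\omega)$ whose entries form an admissible triple with $x$. There are at most $2^{z^2}$ types.

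Consider the rooted tree whose nodes are the words of length at most $h$ over the alphabet $[m]^2$. The children of a node $t$ are the words $t(b,i)$, and those with a given $b$ form its \emph{$b$-th block}. A \emph{sampling tree} assigns to every node $t$ a set $U_t\subseteq V$ and a \emph{label} $y_t\in V$. To obtain it, give the root the set $V$ and process the root as follows.

To process a leaf $t$, choose $y_t$ uniformly from $U_t$. To process a node $t$ of depth $\ell-1<h$, put $W_{t,0}=U_t$ and carry out these steps for $b=1,\dots,m$.
\begin{enumerate}[itemsep=0pt]
\item Let $Z_{t,b}$ list the labels of all leaves in the subtrees rooted in the first $b-1$ blocks of $t$.
\item Partition $W_{t,b-1}$ by Lemma~\ref{pin}, applied to $(\tau_{Z_{t,b},\omega})_{\omega\in V^k}$ with $q=q_\ell$. (For each possible input, one such partition is fixed in advance.) Let $W_{t,b}$ be a random part.
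\item Give each child in the $b$-th block the set $W_{t,b}$, and process these children one after another, independently.
\end{enumerate}
Finally, choose $y_t$ uniformly from $W_{t,m}$. We write $\dep_{t,b}$ for the function $\dep_{W_{t,b}}$ of the family in step 2.

\begin{lemma}\label{tree}
Sampling trees have the following properties.
\begin{enumerate}[label=\rm(\textbf{C\arabic*})]
\item\label{C1} Condition on the process up to and including the choice of $W_{t,b}$. Then $y_t$ is uniform in $W_{t,b}$. The $m$ subtrees rooted in the $b$-th block of $t$ are independent and identically distributed, and each of their labels is uniform in $W_{t,b}$.
\item\label{C2} If $t$ has depth $\ell-1$, and $\omega,\omega'\in V^k$ are uniform and independent of each other and of the tree, then $\E\,\dep_{t,b}(\omega,\omega')\le m^{-1}M_{\ell-1}^{-2k}$.
\item\label{C3} Let $0\le\ell\le h$. Let $t_1,\dots,t_j$ be fixed leaves of one or more independent sampling trees, no two with the same ancestor at depth $\ell$. If $\psi:V^j\to[0,1]$ has average $\bar\psi$, then
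\[\E\,\psi(y_{t_1},\dots,y_{t_j})\le j/m+M_\ell^{\,j}\,\bar\psi.\]
\end{enumerate}
\end{lemma}

\begin{proof}
A uniform element of a random part is a uniform element of the whole set. Applying this repeatedly gives \ref{C1}. Property \ref{C2} follows from Lemma~\ref{pin} and the choice of $q_\ell$.

For \ref{C3}, note that the conditional expectation of $1/|W_{t,b}|$ in step 2 is the number of parts divided by $|W_{t,b-1}|$. Hence every node $t$ of depth $\ell$ has $\E(n/|U_t|)\le M_\ell/m$. Let $U_i$ be the set of the ancestor of $t_i$ at depth $\ell$. By Markov's inequality, with probability at least $1-j/m$ we have $|U_i|\ge n/M_\ell$ for all $i$. These ancestors are processed one after another, and when the processing of the $i$-th one starts, $y_{t_i}$ is conditionally uniform in $U_i$. So the probability that all the $U_i$ are this large and the labels take any prescribed values is at most $(M_\ell/n)^j$.
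\end{proof}

\subsection{Unfolding a graded $3$-graph}\label{sec:unfold}

The \emph{level} of an edge $u<v<w$ of $F$ is the number $\ell$ in \ref{B2}. An edge of positive level has a \emph{pivot}, which is $v$ in case (i) and $u$ in case (ii). Thus the pairs of nonzero colour in an edge are those joining its pivot to a vertex of a later layer, and their colour is the level. In case (i), condition \ref{B1} shows that $u$ and $v$ lie in different $\ell$-parts. For an $\ell$-part $X$ with $\ell\ge1$, let $E_X$ be the set of edges of level $\ell$ with pivot in $X$.

We give the parts independent random \emph{seeds}, treating parts from different partitions $\cP_\ell$ as different objects. The seed of a $0$-part is a sampling tree. The seed of an $\ell$-part with $\ell\ge1$ is a uniform letter $(b,i)\in[m]^2$, and $b$ is its \emph{block number}. A vertex $u$ of $F$ inherits from its parts a tree and letters $a_1,\dots,a_h$, which we call its seeds of levels $0,1,\dots,h$. In that tree we put
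\[y(u)=y_{a_1\cdots a_h}\qquad\text{and}\qquad y^\ell(u)=y_{a_1\cdots a_{\ell-1}}\quad(\ell\in[h]).\]
We shall show that $u\mapsto y(u)$ is an embedding with positive probability. The vertex $y^\ell(u)$ serves as a temporary substitute for $y(u)$.

We pass through a sequence of \emph{states}, each consisting of a partition of $V(F)$ and a set of \emph{released} edges. Initially the partition is $\cP_{-1}$, and only the edges of level $0$ are released. For $\ell=0,\dots,h$ in turn, we go through the layers $A$ in increasing order and do the following.
\begin{itemize}[itemsep=0pt]
\item First, one at a time, \emph{split} each $(\ell-1)$-part in $A$ into its $\ell$-parts.
\item Then, if $\ell\ge1$, \emph{release} $E_X$ for each $\ell$-part $X$ in $A$, one part at a time.
\end{itemize}
There are at most $N=2k(h+1)$ steps. In a given state, let $\bar u$ be the least vertex of the current part containing $u$. The \emph{event of the state} is that both of the following hold.
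\begin{enumerate}[label=\rm(\textbf{D\arabic*})]
\item\label{D1} Each edge of $F$ becomes an admissible triple when its vertices $u$ are sent to $y(\bar u)$, with one exception: the pivot $v$ of an unreleased edge of level $\ell$ is sent to $y^\ell(\bar v)$.
\item\label{D2} For each split made so far with $\ell\ge1$, the resulting $\ell$-parts have strictly increasing block numbers.
\end{enumerate}
In the next two lemmas, $\cE$ and $\cE'$ are the events before and after one step.

\begin{lemma}\label{split}
For a split, $\Pr(\cE')\ge\Pr(\cE)^k/k!-k^2/m$.
\end{lemma}

\begin{proof}
Suppose that the $(\ell-1)$-part $P$ is split into $X_1<\dots<X_j$, and let $u_i=\min X_i$. Let $\cE_i$ be defined like $\cE$, but with $\bar u=u_i$ for all $u\in P$. Thus $\cE_1=\cE$. Let $\xi_i$ be the list of seeds of $u_i$ of levels $\ell,\dots,h$. Given all other seeds, the events $\cE_i$ are independent and equally likely. Hence $\Pr(\bigcap_i\cE_i)\ge\Pr(\cE)^j$ by Jensen's inequality.

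We claim that $\bigcap_i\cE_i$ implies \ref{D1} for the new state. This is clear for an edge that meets at most one of the $X_i$. Otherwise the edge is $u<v<w$ with $u\in X_i$, $v\in X_{i'}$ and $i<i'$. It is then of kind (i), has level exactly $\ell$, and is still unreleased. Its pivot $v$ is sent to $y^\ell(u_{i'})=y^\ell(u_i)$, so the required condition is part of $\cE_i$.

If $\ell=0$, we are done. If $\ell\ge1$, the block numbers of $X_1,\dots,X_j$ are distinct except with probability at most $k^2/m$. Since $\bigcap_i\cE_i$ is invariant under permuting $\xi_1,\dots,\xi_j$, requiring these numbers to increase costs a further factor $1/j!$.
\end{proof}

\begin{lemma}\label{release}
For a release, $\Pr(\cE')\ge\Pr(\cE)^2-O(m^{-1/4})$.
\end{lemma}

\begin{proof}
Suppose that $E_X\ne\emptyset$ is released, where $X$ is an $\ell$-part in the layer $A$. At this moment $A$ is partitioned into $\ell$-parts, and all later layers are partitioned into $(\ell-1)$-parts. Let $\cS$ be the set of $(\ell-1)$-parts $Y$ in later layers for which $X\times Y$ has colour $\ell$. A \emph{predecessor} of $X$ is an earlier $\ell$-part in the same $(\ell-1)$-part. By \ref{B1} and \ref{B2},
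\begin{enumerate}[label=\rm(\alph*),itemsep=0pt]
\item in an edge of $E_X$, each vertex other than the pivot lies in $\bigcup\cS$ or in a predecessor of $X$;
\item every edge that meets both $X$ and $\bigcup\cS$ belongs to $E_X$.
\end{enumerate}

Let the seeds of $\min X$ be $T,a_1,\dots,a_h$. Write $t=a_1\cdots a_{\ell-1}$ and $a_\ell=(b,i)$, and let $W=W_{t,b}$ in the tree $T$. We divide the randomness into three independent pieces:
\begin{itemize}[itemsep=0pt]
\item $\xi=(i,a_{\ell+1},\dots,a_h)$;
\item $\zeta$, the seeds of levels $\ell-1,\dots,h$ of the vertices $\min Y$ with $Y\in\cS$;
\item $G$, everything else, which includes $T$, $t$ and $b$.
\end{itemize}
The condition in \ref{D1} for an edge involves $\xi$ only if the edge meets $X$, and involves $\zeta$ only if it meets $\bigcup\cS$. Condition \ref{D2} does not involve $\xi$. So, by (b), the indicator of all the conditions except those for $E_X$ is a product $\alpha\beta$ of indicators $\alpha=\alpha(G,\xi)$ and $\beta=\beta(G,\zeta)$.

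For $x\in V$, let $g_\zeta(x)$ be the indicator that all predecessors of $X$ have block number less than $b$, and that all edges of $E_X$ become admissible when the pivot is sent to $x$ and each other vertex $u$ to $y(\bar u)$. This function depends on $G$ and $\zeta$ only. With $x_\xi=y(\min X)$, we have
\[\Pr(\cE)=\E[\alpha\beta\, g_\zeta(y_t)]\qquad\text{and}\qquad\Pr(\cE')=\E[\alpha\beta\, g_\zeta(x_\xi)].\]
Let $p_\zeta$ be the average of $g_\zeta$ over $W$. We compare both probabilities with $\E[\alpha\beta p_\zeta]$.

Let $\omega\in V^k$ be the list $(y(\min Y))_{Y\in\cS}$, padded with independent uniform vertices. By (a), once the seeds other than $T$ are fixed, $g_\zeta(x)$ is a function of the type $\tau_{Z_{t,b},\omega}(x)$. In particular, $g_\zeta$ is already determined when $W$ is chosen. So \ref{C1} gives $\E[g_\zeta(y_t)/p_\zeta]\le1$, where $0/0=0$. By the Cauchy--Schwarz inequality,
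\begin{equation}\label{first}
\Pr(\cE)^2\le\E[\alpha\beta p_\zeta]\cdot\E[g_\zeta(y_t)/p_\zeta]\le\E[\alpha\beta p_\zeta].
\end{equation}

Next put $\Delta(\xi,\zeta)=g_\zeta(x_\xi)-p_\zeta$. Let $\zeta'$ be an independent copy of $\zeta$, and let $\omega'$ be the corresponding list, with fresh padding. Applying Cauchy--Schwarz again,
\begin{equation}\label{second}
\big(\E[\alpha\beta\Delta]\big)^2\le\E_{G,\xi}\big(\E_\zeta\,\beta\Delta\big)^2\le\E_{G,\zeta,\zeta'}\big|\E_\xi\,\Delta(\xi,\zeta)\Delta(\xi,\zeta')\big|.
\end{equation}
Condition on $\zeta$, $\zeta'$, all of $G$ except $T$, and the construction of $T$ up to the choice of $W$. By \ref{C1}, the inner expectation on the right is an average of $m$ independent variables in $[-1,1]$, one for each subtree in the $b$-th block of $t$. The mean of each is the covariance of $g_\zeta$ and $g_{\zeta'}$ on $W$. Hence the right side of \eqref{second} is at most
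\[m^{-1/2}+\E\,\dep_{t,b}(\omega,\omega').\]

The lists $\omega,\omega'$ come from layers later than $A$, so the pair $(\omega,\omega')$ is independent of $(T,t,b)$. Apart from the padding, it consists of the labels of $2|\cS|\le2k$ leaves. If $\ell=1$, these leaves lie in independent trees. If $\ell\ge2$, their ancestors at depth $\ell-1$ end in independent uniform letters, and so are distinct with probability $1-O(m^{-2})$. Condition on the letters and apply \ref{C3} at depth $\ell-1$, taking for $\psi$ the average of $\dep_{t,b}$ over $(T,t,b)$ and the padding. By \ref{C2}, this gives $\E\,\dep_{t,b}(\omega,\omega')=O(1/m)$.

Thus $|\Pr(\cE')-\E[\alpha\beta p_\zeta]|=O(m^{-1/4})$, and the lemma follows from \eqref{first}.
\end{proof}

\subsection{Putting things together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{embed}]
Consider the initial state. By \ref{B2}, all edges whose last vertex lies in a given layer $L$ impose the same condition. It says that $y(\min L)$ forms an admissible triple with two vertices determined by the seeds of earlier layers. Since $y(\min L)$ is uniform in $V$ and independent of those seeds, the initial event has probability at least $\varepsilon^k$.

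By Lemmas~\ref{split} and~\ref{release}, each step turns a probability $\rho$ into one that is at least $\rho^k/k!-O(m^{-1/4})$. The map $\rho\mapsto\rho^k/k!$ is increasing and $1$-Lipschitz on $[0,1]$. So the final event has probability at least
\[\Omega\big(\varepsilon^{k^{N+1}}\big)-O(m^{-1/4}),\]
which is $\Omega(m^{-1/5})$ if $\varepsilon=m^{-1/(5k^{N+1})}$.

On the final event, $y$ sends every edge of $F$ to an admissible triple. Two given vertices of $F$ use the same leaf of the same tree with probability at most $m^{-2}$. Two different leaves have the same label with probability at most $2/m+M_h^2/n=O(1/m)$, by \ref{C3} and \eqref{size}. So with positive probability the final event holds and $y$ is injective, and then $F\subseteq H$. The theorem follows from the definition of $m$.
\end{proof}

Theorem~\ref{upper} follows from Lemma~\ref{depth} and Theorem~\ref{embed}. If $\pi_{\co}(F)=0$, then $F$ has finite height by Theorem~\ref{known} and Lemma~\ref{depth}, and Theorem~\ref{embed} gives the upper bound in Theorem~\ref{main}.

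\section{Are the iterated logarithms necessary?}

We now prove Theorem~\ref{sharp} and the lower bound in Theorem~\ref{main}. Both constructions use the following system of cells.

Fix $h\ge1$, let $n$ be large, and let $V=\{0,\dots,n-1\}$. Put $K_h=n$, and for $\ell=h,\dots,1$ let $K_{\ell-1}$ be the least power of two that is at least $100\log K_\ell$. Then
\[\log K_1=(1+o(1))\log_{(h)}n\qquad\text{and}\qquad K_0=O(\log_{(h)}n).\]
The \emph{$\ell$-cells} are the level sets of $x\mapsto\lfloor xK_\ell/n\rfloor$. They are intervals, and they refine the $(\ell-1)$-cells. The $h$-cells are singletons, and for $\ell<h$ each $\ell$-cell has $(1+o(1))n/K_\ell$ elements. The \emph{level} of a pair $uv$ is the least $\ell\ge0$ for which $u$ and $v$ lie in different $\ell$-cells.

For each $\ell\in[h]$ we choose $\chi_\ell:V\times V\to\{0,1\}$ with two properties. First, $\chi_\ell(u,w)$ depends only on the $\ell$-cell of $u$ and the $(\ell-1)$-cell of $w$. Second, for each pair $u<v$ of level $\ell$, the set
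\begin{equation}\label{code}
A_{uv}=\{w:\chi_\ell(u,w)=0,\ \chi_\ell(v,w)=1\}
\end{equation}
contains at least one eighth of the $(\ell-1)$-cells. A random choice works, since by Hoeffding's inequality a given pair of $\ell$-cells fails with probability at most $e^{-K_{\ell-1}/32}<K_\ell^{-3}$. For pairs of level $0$, put $A_{uv}=V$.

\subsection{A family of extremal examples}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We may assume that $c\le1$. Let $s=\lceil7/c\rceil$. By the Sauer--Shelah lemma, for each $\gamma>0$ there is an integer $R=R(\gamma)$ such that any family of at least $\gamma2^{R}$ subsets of an $R$-set shatters some set of size $2s+2^s$. Put $\gamma_0=1/3$ and $\gamma_\ell=\gamma_{\ell-1}/R(\gamma_{\ell-1})$.

\medskip\noindent\emph{The $3$-graph $F$.} Take disjoint linearly ordered sets $L_1,\dots,L_{d+1}$, where $|L_1|>1/\gamma_d$ and $L_{i+1}$ is a copy of the power set of $L_i$. The edges of $F$ are the triples $uvw$ with
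\[u,v\in L_i,\qquad w\in L_{i+1},\qquad u<v,\qquad u\notin w,\qquad v\in w.\]
Then $F$ is layered with layers $L_i$. The order $L_1<\dots<L_{d+1}$ is a vanishing order, so $\piu(F)=0$.

If $S\subseteq L_{i+1}$ has density at least $\gamma$, then it has at least $\gamma2^{R}$ traces on any $R$-subset of $L_i$. This gives the following property.
\begin{itemize}
\item[$(\star)$] Any $R(\gamma)$ vertices of $L_i$ include a set $T$ of size $2s+2^s$ such that each matching on $T$ lies in the link of some vertex of $S$.
\end{itemize}

\noindent\emph{The host.} Take the cells above with $h=d$. We keep the sets \eqref{code} for pairs of level at least $2$, and redefine $A_{uv}$ for $u,v$ in different $1$-cells.

Let $D=\lceil\log K_1\rceil$ and $p=D^{-c/2}$. Give the $1$-cells distinct binary strings of length $D$, and let $\delta(u,v)$ be the first position at which the strings of the cells of $u$ and $v$ differ. Choose sets $Q_1,\dots,Q_D\subseteq[D^2]$ by including each element in each set independently with probability $p$. For each $j\in[D^2]$, let $\eta_j:V\to\{0,1\}$ take an independent uniform value on each $1$-cell. Put
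\[Q(u,v)=\{j\in Q_{\delta(u,v)}:\eta_j(u)\ne\eta_j(v)\}.\]
The probability that $|Q(u,v)|<pD^2/4$ for some pair of cells is at most $4^De^{-pD^2/16}=o(1)$. The probability that some $s$ of the sets $Q_i$ have $s$ common elements is at most $D^{3s}p^{s^2}=o(1)$. Fix a choice for which neither happens. Split $V$ into almost equal intervals $J_1,\dots,J_{D^2}$, and put $A_{uv}=\bigcup_{j\in Q(u,v)}J_j$.

Let $H$ contain all triples with three different residues modulo $3$, and all triples $uvw$ with $u\equiv v$, $w\equiv u+1\pmod 3$ and $w\in A_{uv}$. For large $n$,
\[\delta_{\co}(H)\ge pn/30\ge n/(\log_{(d)}n)^c.\]
Moreover, if $u\equiv v\pmod 3$, then every coneighbour of $uv$ lies in $A_{uv}$. Suppose for a contradiction that $F\subseteq H$.

\begin{claim}
For $0\le\ell\le d$ and $1\le i\le d+1-\ell$, there is $S_i\subseteq L_i$ of density at least $\gamma_\ell$ that lies in one residue class modulo $3$ and, if $\ell\ge1$, in one $\ell$-cell.
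\end{claim}

\begin{poc}
The case $\ell=0$ is the pigeonhole principle. Let $\ell\ge1$, take the sets given for $\ell-1$, and fix $i\le d+1-\ell$. It suffices to show that $S_i$ meets fewer than $R(\gamma_{\ell-1})$ of the $\ell$-cells. If it does not, then $(\star)$ gives a set $T\subseteq S_i$ of $2s+2^s$ vertices in distinct $\ell$-cells such that each matching on $T$ lies in the link of a vertex of $S_{i+1}$.

Suppose that $\ell\ge2$. All pairs in $T$ have level $\ell$, and the function $\chi_\ell(\cdot,w)$ is the same for all $w\in S_{i+1}$. By \eqref{code}, this $\{0,1\}$-valued function is injective on $T$, which is impossible.

Suppose that $\ell=1$. A subset of $T$ on which $\delta$ takes at most $j$ values has at most $2^j$ elements. So we can greedily choose $s$ disjoint pairs in $T$ with distinct values of $\delta$. Let $Q$ be the intersection of the corresponding $s$ sets among $Q_1,\dots,Q_D$, so that $|Q|<s$. Two of the remaining $2^s$ vertices of $T$, say $u$ and $v$, satisfy $\eta_j(u)=\eta_j(v)$ for all $j\in Q$. Some vertex $w$ is a coneighbour of $uv$ and of all $s$ chosen pairs. If $w\in J_j$, then $j\in Q$ and $\eta_j(u)\ne\eta_j(v)$, a contradiction.
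\end{poc}

For $\ell=d$, the claim puts at least $\gamma_d|L_1|>1$ vertices into one $d$-cell. The $d$-cells are singletons, so $H$ is $F$-free.
\end{proof}

\subsection{Hosts whose small subgraphs are graded}

The next lemma adapts the labelled trees of Yang, Fang and Chen~\cite{YFC}. We follow Lin and Zhou~\cite{LZ} in storing extra information at the root and in passing to a depth at which the resulting partition is stable.

\begin{lemma}\label{host}
For every $k$ there is $C$ such that the following holds for large $n$. Suppose that each pair $uv$ in $V$ is given a set $A_{uv}\subseteq V$ of size at least $n/10$ and a tag $\sigma(uv)\in\Sigma$, where $2\le|\Sigma|\le n^{1/(2C)}$. Then there is a $3$-graph $H$ on $V$ with $\delta_{\co}(H)\ge n/|\Sigma|^C$, in which every subgraph on at most $k$ vertices has an ordered partition into layers with two properties.
\begin{enumerate}[label=\rm(\textbf{E\arabic*}),itemsep=0pt]
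\item\label{E1} Each edge consists of a \emph{base} $u<v$ and an \emph{apex} $w\in A_{uv}$, and $w$ lies in a later layer than both $u$ and $v$.
\item\label{E2} The layer of the apex determines the layer of $u$, the layer of $v$, and $\sigma(uv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{record} is a full binary tree of depth $2k$ in which each node carries a name from $[2^{2k+1}]$ and a tag from $\Sigma$. Choose $C$ so that there are at most $|\Sigma|^{C-5}$ records. Give each vertex $x$ an independent uniform record $\theta(x)$.

For $u<v$, define a record $\theta(uv)$ as follows. Its left and right subtrees are $\theta(u)$ and $\theta(v)$, truncated to depth $2k-1$. Its root carries the tag $\sigma(uv)$ and the least name that is absent from these subtrees. Let $H$ consist of the triples $uvw$ with $w\in A_{uv}\setminus\{u,v\}$ and $\theta(w)=\theta(uv)$, and fix one such choice of base and apex for each edge. Chernoff's inequality gives the codegree bound with high probability.

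Consider a subgraph on at most $k$ vertices. For $k\le j\le2k$, partition its vertices by their records truncated to depth $j$. These $k+1$ partitions are successively finer, so for some $j<2k$ the partitions for $j$ and $j+1$ coincide. Take their parts as layers. The layer of an apex $w$ determines $\theta(w)$ to depth $j+1$. It therefore determines $\sigma(uv)$, and also $\theta(u)$ and $\theta(v)$ to depth $j$. This is \ref{E2}.

For each edge, draw arcs from the layers of its base vertices to the layer of its apex. Along an arc, a name at depth $i<k$ reappears at depth $i+1$. A loop or directed cycle has length at most $k$, so it would make the root name of the record of some apex reappear below the root. This is impossible. A topological order of the layers now gives \ref{E1}.
\end{proof}

\begin{proposition}\label{lower}
For all $h\ge1$ and $k$ there is $C$ such that, for large $n$, some $n$-vertex $3$-graph $H$ has $\delta_{\co}(H)\ge n/(\log_{(h)}n)^C$ and all its subgraphs on at most $k$ vertices have an $h$-grading.
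\end{proposition}

\begin{proof}
Use the cells and the sets $A_{uv}$ from the start of this section. For $u<v$, let $\sigma(uv)$ list the level of $uv$, the $0$-cells of $u$ and $v$, and the bits $\chi_\ell(u,v)$ and $\chi_\ell(v,u)$ for all $\ell\in[h]$. There are $O(K_0^2)$ tags, so Lemma~\ref{host} gives a $3$-graph $H$ with the required codegree.

Take a subgraph on at most $k$ vertices and its layers. Split each layer according to the $0$-cells, keeping the pieces consecutive in the order of the layers. Since the tags record $0$-cells, \ref{E1} and \ref{E2} still hold. Order each new layer as in $V$. Let $\cP_{-1}$ be the partition into these layers, and for $\ell\ge0$ let $\cP_\ell$ be its common refinement with the $\ell$-cells.

Going through the layers $L$ in increasing order, we colour the pairs $xw$ with $w\in L$ and $x$ in an earlier layer. Such a pair gets colour $0$ unless we say otherwise. If $L$ contains an apex, then by \ref{E2} there are two cases for the edges with apex in $L$.

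\medskip\noindent{\bf Case 1: the bases lie inside one layer $A$.} They then have a common level $\ell$, and $\ell\ge1$ because $A$ lies in a $0$-cell. Put $\phi(xw)=\ell\cdot\chi_\ell(x,w)$ on $A\times L$. Then \ref{B2}(i) holds by \eqref{code}.

\medskip\noindent{\bf Case 2: the bases join two layers $A<B$.} On $A\times B$, the colouring is already defined, and it is either constant or of the form $\ell\cdot\chi_\ell$. All the bases have the same tag, so they have the same colour. Give this colour to all of $A\times L$. Then \ref{B2}(ii) holds.

\medskip
Finally, \ref{B1} holds because between any two layers $\phi$ is constant or of the form $\ell\cdot\chi_\ell$.
\end{proof}

If $F$ has height $h\ge2$, then it has no $(h-1)$-grading. So Proposition~\ref{lower}, applied with $h-1$ and $k=|V(F)|$, gives an $F$-free host. This completes the proof of Theorem~\ref{main}.

\section{Concluding Remarks}\label{sec:remarks}

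Theorems~\ref{upper} and~\ref{sharp} answer Problem~\ref{prob} in terms of the number of layers, while Theorem~\ref{main} leaves a gap of one logarithm for an individual $3$-graph. This gap contains a classical Ramsey problem.

Let $f(n,4,3)$ be the least number of colours in an edge-colouring of $K_n$ in which every $K_4$ receives at least three colours. This function was studied by Erd\H{o}s and Gy\'arf\'as~\cite{EG}. The best bounds that we know of are $f(n,4,3)=\Omega(\log n)$, due to Fox and Sudakov~\cite{FS}, and $f(n,4,3)\le e^{O(\sqrt{\log n})}$, due to Mubayi~\cite{Mub}. Let $F_0$ be the $3$-graph with edges
\[xab,\quad xcd,\quad yac,\quad yad,\quad ybc,\quad ybd.\]
It has two layers and the vanishing order $a,b,c,d,x,y$, so Theorem~\ref{upper} applies to it with depth one.

\begin{proposition}
We have $\ex_{\co}(n,F_0)=n^{1-o(1)}$. Moreover, $\ex_{\co}(n,F_0)\ge n/(\log n)^{O(1)}$ if and only if $f(n,4,3)\le(\log n)^{O(1)}$.
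\end{proposition}

\begin{proof}
For distinct $u,v\in V$, let $\delta(u,v)$ be the leading binary position at which they differ. No triangle is monochromatic under $\delta$. Let $\sigma$ be the product of $\delta$ and a colouring that attains $f(n,4,3)$, and apply Lemma~\ref{host} with $k=6$ and $A_{uv}=V$. We show that the resulting $H$ is $F_0$-free. This proves the ``if'' direction and, by Mubayi's bound, the first assertion.

Suppose that $F_0\subseteq H$, and write $\sim$ for lying in the same layer. If $y$ is the apex of all four of its edges, then $a\sim b$ and $c\sim d$. So $x$ is the apex of both of its edges, and $abcd$ receives at most two colours, a contradiction.

Otherwise we may assume that the layer of $a$ is later than that of $y$, and no earlier than those of $b,c,d$. Then $a$ is the apex of $yac$ and $yad$, so $c\sim d$, and $x$ is the apex of $xcd$. Since $a\not\sim c$, the apex of $xab$ is not $x$, and so it is $a$. Comparing the bases $xb$ and $yc$ gives $x\sim y$ and $b\sim c$. Hence $bc$, $bd$ and $cd$ are bases whose apexes lie in one layer. They form a monochromatic triangle, again a contradiction.

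Conversely, let $H$ be an $F_0$-free $3$-graph on $V$ with $\delta_{\co}(H)\ge n/(\log n)^{O(1)}$. A random choice gives a set $W$ of size $(\log n)^{O(1)}$ that contains two coneighbours of every pair. Colour $uv$ by two such coneighbours, together with $\delta(u,v)$ and $\{u,v\}\cap W$. Suppose that four vertices receive at most two colours. The leading position at which they do not all agree splits them into two pairs $ab$ and $cd$. These pairs have one colour, and the four cross pairs have the other. In particular $a,b,c,d\notin W$. Choosing distinct $x$ and $y$ among the recorded coneighbours gives a copy of $F_0$. Hence $f(n,4,3)\le(\log n)^{O(1)}$.
\end{proof}

By Theorem~\ref{main}, there is always a power saving at height $0$, and there is never one at height $2$ or more.

\begin{problem}
Which $3$-graphs $F$ of height $1$ satisfy $\ex_{\co}(n,F)=O(n^{1-c})$ for some $c>0$?
\end{problem}

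It is also natural to look for a quantitative form of the characterization in~\cite{LZ}.

\begin{question}
For an $r$-graph with zero $\ell$-degree Tur\'an density, can the number of iterated logarithms be determined up to an additive error that depends only on $r$?
\end{question}

\end{document}
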